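\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\tr{\mathrm{tr}}
\def\p{\partial}
\def\So{\Sigma_o}
\def\Sh{\Sigma_h}
\def\mh{\mathfrak{m}_{_H}}
\def\W{\mathcal{W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[The Miao--Xie inequality for a CMC boundary component]{On the Miao--Xie inequality for compact $3$-manifolds with a CMC boundary component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequalities of Miao and Xie relating the Hawking mass of a CMC boundary sphere to the area of the horizon that it surrounds. The proof writes down a smooth metric with nonnegative scalar curvature and a Schwarzschild end, to which the Riemannian Penrose inequality applies directly. The key step is to repair the scalar curvature at the gluing surface with a monotone function of one variable. This replaces the analysis of manifolds with corners used in earlier proofs.
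\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega$ be a compact, connected Riemannian $3$-manifold with nonnegative scalar curvature. We consider the case in which one component $\So$ of $\p\Omega$ is a sphere with constant mean curvature $H_o>0$ with respect to the outward normal. The remaining boundary $\Sh$, if there is any, is minimal and plays the role of a horizon. The Hawking mass of $\So$ is
\[
\mh(\So)=\sqrt{\frac{|\So|}{16\pi}}\,(1-\W),
\qquad \text{where}\quad \W=\frac1{16\pi}\int_{\So}H_o^2\,d\sigma .
\]

Suppose $\Omega$ has no closed minimal surface other than $\Sh$. When the metric $g$ induced on $\So$ is round, Miao \cite{Miao09} showed that $\mh(\So)\ge\sqrt{|\Sh|/16\pi}$. Miao and Xie \cite{MX} extended this to all $g$ of positive Gauss curvature. Their error term involves a scale invariant $\eta(g)\in(0,\infty]$, which is infinite for round metrics and whose definition is recalled in Section \ref{sec-eta}. The purpose of this paper is to give a simpler proof of their theorem.

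\begin{thm}[\cite{MX}]\label{thm-1}
Let $\Omega$ be a compact, connected, orientable Riemannian $3$-manifold with nonnegative scalar curvature and with $\p\Omega=\So\sqcup\Sh$. Assume that
\begin{itemize}
\item[(a)] $\So$ is a sphere of constant mean curvature $H_o>0$, whose induced metric $g$ has positive Gauss curvature;
\item[(b)] $\Sh$ is minimal, and not necessarily connected;
\item[(c)] every closed minimal surface in $\Omega$ is contained in $\Sh$.
\end{itemize}
If $\W<\eta(g)$, then
\be\label{eq-1}
\sqrt{\frac{|\Sh|}{16\pi}}\le
\left[\frac{\W}{\eta(g)-\W}\right]^{\frac12}\sqrt{\frac{|\So|}{16\pi}}+\mh(\So).
\ee
\end{thm}

The same construction proves the two companion results in \cite{MX}.

\begin{thm}[\cite{MX}]\label{thm-2}
Let $\Omega$ be a compact, connected Riemannian $3$-manifold with nonnegative scalar curvature, whose boundary $\p\Omega=\So$ satisfies {\rm (a)}. If $\W<\eta(g)$, then the right side of \eqref{eq-1} is nonnegative.
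\end{thm}

\begin{thm}[\cite{MX}]\label{thm-3}
Let $\Omega$ be as in Theorem \ref{thm-1}. Let $\alpha\ge0$ and $0<\beta\le1$ be the constants \eqref{eq-ab} of any admissible path from $g$ to a round metric. If $\W<\beta/(1+\alpha)$, then
\be\label{eq-3}
\sqrt{\frac{|\Sh|}{16\pi}}\le
\left[\left(\frac{\alpha\W}{\beta-(1+\alpha)\W}\right)^{\frac12}+1\right]\mh(\So).
\ee
\end{thm}

\begin{remark}
With no restriction on $\W$, the proof gives
\be\label{eq-strong}
\sqrt{\frac{|\Sh|}{16\pi}}\le
\left[\sqrt{\frac{\W}{2\eta(g)}}+\frac{\W}{8\eta(g)}\right]\sqrt{\frac{|\So|}{16\pi}}+\mh(\So).
\ee
We do not claim this improvement as new. The restriction on $\W$ was first removed by Miao, Wang and Xie \cite{MWX}. Miao and Piubello \cite{MP} obtained a bound of this type for the Bartnik mass, allowing variable mean curvature, by solving a parabolic equation.
\end{remark}

We now compare the proof with the earlier ones. In \cite{MX,MWX}, a collar modeled on a Schwarzschild metric of mass $m$ is attached to $\Omega$, a Schwarzschild exterior is attached to the collar, and $m$ is sent to $-\infty$. The glued metric is only Lipschitz, so the Penrose inequality is reached through the argument of \cite[Section 3.2]{Miao09}. There one proves that $\Sh$ is outer-minimizing, doubles the manifold, mollifies the corners, and solves an elliptic equation for a conformal factor as in \cite{Miao02}. One then compares $\Sh$ with the outermost minimal surfaces of the approximating metrics. The extensions in \cite{CM,MP} also meet $\Omega$ along a corner, so that they too require a corner theorem in order to give \eqref{eq-1}.

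Here all of these steps are replaced by one observation: the scalar curvature of $V(r)^{-1}dr^2+h(r)$ is an affine function of $V$ and $V'$. If the level spheres have positive Gauss curvature and positive mean curvature, multiplying $V$ by a decreasing factor $\psi\le1$ preserves nonnegative scalar curvature, and adds a positive multiple of $-\psi'$. A drop of size $O(\delta)$ in $\psi$ therefore pays for smoothing the corner in a strip of width $\delta$. The metric is changed only where it is foliated by mean-convex spheres, so no new minimal surface appears. For Theorem \ref{thm-1} the collar is simply $V=\W/r$. Apart from the existence of a path to a round metric, the only inputs are the smooth Penrose inequality and, for Theorem \ref{thm-2}, the smooth positive mass theorem.

Several ingredients are borrowed. Collars built on paths with a fixed area form are due to Mantoulidis and Schoen \cite{MS}, who also bend a rotationally symmetric metric by a one-variable change of lapse. The profile $\W/r$ is the limit as $m\to-\infty$ of the collars in \cite{MX,MWX}, and reparametrized paths appear in \cite{CM,MP}. That matching mean curvatures keep the scalar curvature bounded under smoothing is the idea of \cite{Miao02}. Controlling scalar curvature through the lapse of a mean-convex foliation goes back to Bartnik \cite{Bartnik} and Shi and Tam \cite{ST}. For other ways of smoothing extensions, see \cite{Miao03,Jauregui,McCormick}.

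Section \ref{sec-ext} contains the construction. In Section \ref{sec-app} we apply the Penrose inequality to it. In Section \ref{sec-eta} we recall $\eta(g)$ and deduce Theorems \ref{thm-1}--\ref{thm-3}.

\section{Smooth extensions}\label{sec-ext}

From now on $\Omega$ is as in Theorem \ref{thm-1} or Theorem \ref{thm-2}, with $|\Sh|=0$ in the second case. All the inequalities are invariant under scaling, so we normalize $\Sigma:=\So$ to have area $4\pi$. Then
\[
H_o=2\sqrt\W,\qquad \mh(\So)=\tfrac12(1-\W).
\]

Given a family of metrics $h(r)$ on $\Sigma$ and a function $V(r)>0$, put
\[
\gamma_V=V^{-1}dr^2+h(r),\qquad \lambda=\tfrac12\tr_hh',
\]
where a prime denotes $\p_r$. With respect to $\nu=\sqrt V\p_r$, the level spheres have second fundamental form $A=\frac12\sqrt V h'$ and mean curvature $H=\sqrt V\lambda$. The Gauss and Riccati equations give $R=2K-2\nu(H)-H^2-|A|^2$, where $K$ is the Gauss curvature. That is,
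\be\label{eq-R}
R(\gamma_V)=2K(h)-V'\lambda-V\left(2\lambda'+\lambda^2+\tfrac14|h'|_h^2\right).
\ee
Hence, for any function $\psi(r)>0$,
\be\label{eq-psi}
R(\gamma_{\psi V})=\psi R(\gamma_V)+2(1-\psi)K(h)-\psi'V\lambda .
\ee
If $h=r^2\hat g(r)$ with $\tr_{\hat g}\hat g'=0$, then $\lambda=2/r$ and $|h'|_h^2=8r^{-2}+|\hat g'|_{\hat g}^2$, so \eqref{eq-R} becomes
\be\label{eq-collar}
R(\gamma_V)=\frac2{r^2}\left[K(\hat g)-(rV)'-\tfrac18r^2V|\hat g'|^2_{\hat g}\right].
\ee
These formulas yield the following extension result.

\begin{prop}\label{prop-ext}
Let $\rho>1$, and let $V>0$ be smooth on $(0,\infty)$ with $V(1)=\W$. Let $\{\hat g(r)\}_{r>0}$ be a smooth family of metrics with $K(\hat g)>0$ and $\tr_{\hat g}\hat g'=0$, equal to $g$ for $r\le1$ and to a fixed round metric for $r\ge\rho$. Suppose
\be\label{eq-cond}
(rV)'+\tfrac18r^2V|\hat g'|^2_{\hat g}\le K(\hat g)\qquad\text{for } r\ge1 .
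\ee
Then for each $\epsilon>0$, the manifold $M=\Omega\cup([1,\infty)\times\Sigma)$ has a smooth complete metric $\gamma$ such that
\begin{enumerate}
\item[(i)] $R(\gamma)\ge0$;
\item[(ii)] outside a compact set, $\gamma$ is a spatial Schwarzschild metric of mass $m\le\frac\rho2\left(1-V(\rho)\right)+\epsilon$;
\item[(iii)] $\gamma$ is the original metric on an open subset of $\Omega$ that contains $\Sh$ and all closed minimal surfaces of $(M,\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $\delta>0$ is small and all constants are independent of $\delta$.

\medskip\noindent\emph{Step 1: joining the level metrics.}
Near $\So$ in $\Omega$, define $r\le1$ by $\mathrm{dist}(\cdot,\So)=\int_r^1V^{-1/2}$. In normal coordinates the metric of $\Omega$ is $V^{-1}dr^2+h_\Omega(r)$, and these coordinates give $M$ its smooth structure. We have $h_\Omega(1)=g$, and $H_o=2\sqrt\W$ says that $\tr_gh_\Omega'(1)=4$. Therefore
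\[
h_\Omega(r)=r^2g+(r-1)Q(r),\qquad Q \text{ smooth},\quad \tr_gQ(1)=0 .
\]
Fix a smooth function $\omega$ with $\omega(s)=s$ for $s\le-1$ and $\omega(s)=0$ for $s\ge-\frac12$, and set
\[
h(r)=r^2\hat g(r)+\delta\,\omega\!\left(\frac{r-1}\delta\right)Q(r).
\]
This smooth family equals $h_\Omega$ for $r\le1-\delta$ and $r^2\hat g$ for $r\ge1$. By \eqref{eq-collar} and \eqref{eq-cond}, $R(\gamma_V)\ge0$ outside the strip $I=\{1-\delta\le r\le1\}$.

For $1-2\delta\le r\le1$ we have, in $C^2(\Sigma)$,
\begin{gather*}
h=g+O(\delta),\qquad h'=2g+\omega'Q(1)+O(\delta),\\
h''=\delta^{-1}\omega''Q(1)+O(1),
\end{gather*}
where $\omega'$ and $\omega''$ are evaluated at $(r-1)/\delta$. Since $\tr_hQ(1)=O(\delta)$, it follows that
\begin{gather*}
K(h)=K(g)+O(\delta),\qquad \lambda=2+O(\delta),\\
2\lambda'=\tr_hh''-|h'|_h^2=O(1).
\end{gather*}
Thus $K(h)>0$ and $\lambda>0$ for all $r\ge1-2\delta$. Moreover, by \eqref{eq-R}, there is a constant $C>0$ such that
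\be\label{eq-strip}
R(\gamma_V)\ge-C\W\quad\text{and}\quad V\lambda\ge\W\qquad\text{on } I.
\ee

\medskip\noindent\emph{Step 2: restoring the scalar curvature.}
Choose a smooth $\psi(r)$ that equals $1$ for $r\le1-2\delta$, is constant for $r\ge1+\delta$, and satisfies
\[
-C\le\psi'\le0 \ \text{ everywhere},\qquad \psi'=-C\ \text{ on } I .
\]
Then $0<1-3C\delta\le\psi\le1$. For $r\le 1-2\delta$, the metric $\gamma_{\psi V}$ is the original one, so it extends over the rest of $\Omega$. For $r\ge1-2\delta$ and outside $I$, all three terms in \eqref{eq-psi} are nonnegative. On $I$, \eqref{eq-psi} and \eqref{eq-strip} give $R(\gamma_{\psi V})\ge-C\W+C\W=0$. Hence $R(\gamma_{\psi V})\ge0$ on $M$.

\medskip\noindent\emph{Step 3: the end.}
The area of $\hat g$ is constant, so $\hat g$ is the unit round metric for $r\ge\rho$. There, write $\psi V=1-2\mu(r)/r$. Formula \eqref{eq-collar} reads $R=4\mu'/r^2$, so $\mu'\ge0$. Take a cutoff $0\le\chi\le1$ equal to $1$ near $\rho$ and to $0$ on $[\rho+\delta,\infty)$. Let $\gamma$ be the metric obtained from $\gamma_{\psi V}$ by replacing $\mu$, for $r\ge\rho$, with
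\[
\tilde\mu(r)=\mu(\rho)+\int_\rho^r\chi\mu' .
\]
Since $\tilde\mu\le\mu<r/2$ and $\tilde\mu'\ge0$, this is a smooth metric satisfying (i). For $r\ge\rho+\delta$, $\tilde\mu$ is a constant $m$. So $\gamma$ is Schwarzschild there, hence complete, and
\[
m\le\mu(\rho+\delta)=\tfrac\rho2\left(1-V(\rho)\right)+O(\delta).
\]
This proves (ii).

Finally, the level spheres with $r\ge1-2\delta$ have positive mean curvature in $(M,\gamma)$, because $\lambda>0$. A closed minimal surface meeting this region would touch one of these spheres from the inside at a maximum point of $r$, contrary to the maximum principle. Outside this region the metric is unchanged, which proves (iii).
\end{proof}

\section{Application}\label{sec-app}

We use two theorems about a smooth, complete, connected, asymptotically flat $3$-manifold $M$ with nonnegative scalar curvature.
\begin{itemize}
\item \emph{Riemannian Penrose inequality} (Bray \cite{Bray}; Huisken and Ilmanen \cite{HI} for connected boundary). Suppose $M$ is orientable and has one end, of mass $m$. If $\p M$ is compact and minimal, and contains every closed minimal surface in $M$, then $m\ge\sqrt{|\p M|/16\pi}$.
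\item \emph{Positive mass theorem} (Schoen and Yau \cite{SY}; Witten \cite{Witten}). If $\p M=\emptyset$, every end has nonnegative mass. Orientability is not needed here, as one may pass to the orientation cover.
\end{itemize}
Let $(M,\gamma)$ be given by Proposition \ref{prop-ext}. If $\Sh\neq\emptyset$, the first theorem applies, by (iii) and hypotheses (b) and (c). Otherwise the second applies. Letting $\epsilon\to0$, we obtain
\be\label{eq-key}
\sqrt{\frac{|\Sh|}{16\pi}}\le\frac\rho2\left(1-V(\rho)\right).
\ee

It remains to choose $V$ and $\hat g$. Call a smooth path of metrics $\{g(t)\}_{t\in[0,1]}$ on $\Sigma$ \emph{admissible} if $g(0)=g$, $g(1)$ is round, $K(g(t))>0$ and $\tr_{g(t)}\dot g(t)=0$. Fix such a path and, following \cite{MX}, put
\be\label{eq-ab}
\alpha=\max_{[0,1]\times\Sigma}\tfrac14|\dot g|^2_{g(t)},\qquad
\beta=\frac{|\Sigma|}{4\pi}\min_{[0,1]\times\Sigma}K(g(t)).
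\ee
By the Gauss--Bonnet theorem, $0<\beta\le1$. We take $\hat g(r)=g(\tau(r))$, where $\tau$ is smooth and nondecreasing, with $\tau=0$ for $r\le1$ and $\tau=1$ for $r\ge\rho$. Then \eqref{eq-cond} holds provided
\be\label{eq-ode}
(rV)'+\tfrac12\alpha r^2V(\tau')^2\le\beta\qquad\text{for } r\ge1.
\ee
Note that if $\varphi>0$ is smooth and $0\le c<\int_1^\rho\varphi$, then $\tau$ can be chosen with $c\tau'\le\varphi$. Indeed, cut $\varphi$ off near $1$ and $\rho$, keeping its integral larger than $c$, and divide by that integral to get $\tau'$.

\begin{thm}\label{thm-A}
Let $x=\sqrt{\alpha\W/(2\beta)}$. Then
\[
\sqrt{\frac{|\Sh|}{16\pi}}\le\left(x+\frac{x^2}4\right)\sqrt{\frac{|\So|}{16\pi}}+\mh(\So).
\]
\end{thm}

\begin{proof}
Take $V=\W/r$. Then \eqref{eq-ode} says $x\tau'\le r^{-1/2}$. This can be arranged whenever $x<2(\sqrt\rho-1)$, that is, whenever $\rho>(1+x/2)^2$. The right side of \eqref{eq-key} is $\frac12(\rho-\W)=\frac12(\rho-1)+\mh(\So)$. Now let $\rho$ decrease to $(1+x/2)^2$.
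\end{proof}

\begin{thm}\label{thm-B}
Suppose $\W<\beta$, and let $y=\sqrt{\alpha\W/(2(\beta-\W))}$. Then
\[
\sqrt{\frac{|\Sh|}{16\pi}}\le e^y\,\mh(\So).
\]
\end{thm}

\begin{proof}
Take $V=\W$. Then \eqref{eq-ode} says $y\tau'\le r^{-1}$, which can be arranged whenever $\rho>e^y$. The right side of \eqref{eq-key} is $\rho\,\mh(\So)$. Let $\rho$ decrease to $e^y$.
\end{proof}

\section{Definition of $\eta(g)$ and proof of the theorems}\label{sec-eta}

\begin{definition}[\cite{MX}]
For a metric $g$ of positive Gauss curvature on $S^2$, $\eta(g)$ is the supremum of $\beta/\alpha$ over all admissible paths, where $\beta/0=\infty$.
\end{definition}

In \cite{MX}, $g(0)$ need only be isometric to $g$. Pulling the path back by the isometry shows that the supremum is the same. Since $\alpha$ and $\beta$ are scale invariant, so is $\eta(g)$. The constant path shows that $\eta(g)=\infty$ when $g$ is round.

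To see that $\eta(g)>0$ we need one admissible path, and we recall the construction from \cite{MS}. By uniformization, $g=e^{2w}g_*$ with $K(g_*)=1$. For $s\in[0,1]$, the metric $e^{2sw}g_*$ has curvature $e^{-2sw}(1-s\Delta_{g_*}w)$. This is positive, because the second factor is affine in $s$ and positive at both endpoints. Let $k(t)$ be $e^{2(1-t)w}g_*$ rescaled to have the area of $g$. Then $\tr_k\dot k$ has mean zero, so $\Delta_{k(t)}v_t=-\frac12\tr_k\dot k$ has a unique solution of mean zero, which is smooth in $t$. Let $\phi_t$ be the flow of $\nabla^{k(t)}v_t$, with $\phi_0=\mathrm{id}$. The path $g(t)=\phi_t^*k(t)$ satisfies
\[
\tr_{g(t)}\dot g=\phi_t^*\left(\tr_k\dot k+2\Delta_kv_t\right)=0,
\]
and is therefore admissible.

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
Put $q=\sqrt{\W/\eta(g)}$. Along a sequence of admissible paths with $\beta/\alpha\to\eta(g)$, the number $x$ in Theorem \ref{thm-A} tends to $q/\sqrt2$. This proves \eqref{eq-strong}. If $\W<\eta(g)$, then $q<1$ and
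\[
\frac q{\sqrt2}+\frac{q^2}8\le q\le\frac q{\sqrt{1-q^2}}=\left[\frac{\W}{\eta(g)-\W}\right]^{\frac12}.
\]
Both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
The hypothesis gives $\W<\beta\le1$ and $2y^2<1$, with $y$ as in Theorem \ref{thm-B}. In particular $\mh(\So)>0$. Since $2(1-y)^2-(1-2y^2)=(1-2y)^2\ge0$, we have
\[
e^y-1\le\frac y{1-y}\le\left(\frac{2y^2}{1-2y^2}\right)^{\frac12}
=\left(\frac{\alpha\W}{\beta-(1+\alpha)\W}\right)^{\frac12}.
\]
Thus Theorem \ref{thm-B} implies \eqref{eq-3}. For round $g$, the constant path has $\alpha=0$ and $\beta=1$, and \eqref{eq-3} becomes $\sqrt{|\Sh|/16\pi}\le\mh(\So)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

\bibitem{Bray} H. L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

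\bibitem{CM} A. Chau and A. Martens, \emph{On the Bartnik mass of non-negatively curved CMC spheres}, arXiv:2102.03632.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Jauregui} J. L. Jauregui, \emph{Smoothing the Bartnik boundary conditions and other results on Bartnik's quasi-local mass}, arXiv:1806.08348.

\bibitem{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{McCormick} S. McCormick, \emph{Gluing Bartnik extensions, continuity of the Bartnik mass, and the equivalence of definitions}, Pacific J. Math. \textbf{304} (2020), 629--653.

\bibitem{Miao02} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

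\bibitem{Miao03} P. Miao, \emph{Variational effect of boundary mean curvature on ADM mass in general relativity}, arXiv:math-ph/0309045.

\bibitem{Miao09} P. Miao, \emph{On a localized Riemannian Penrose inequality}, Comm. Math. Phys. \textbf{292} (2009), 271--284.

\bibitem{MP} P. Miao and A. Piubello, \emph{Estimates of the Bartnik mass}, arXiv:2303.13633.

\bibitem{MWX} P. Miao, Y. Wang and N. Xie, \emph{On Hawking mass and Bartnik mass of CMC surfaces}, arXiv:1809.04056.

\bibitem{MX} P. Miao and N. Xie, \emph{On compact $3$-manifolds with nonnegative scalar curvature with a CMC boundary component}, arXiv:1610.07513.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

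\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
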